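\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Setup}[Theorem]{Setup}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\x{\mathbf{x}}
\def\z{\mathbf{z}}
\let\emptyset\varnothing

\begin{document}

\title{Homological shifts of edge ideals by Betti splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02, 13F55, 05E40, 05E45, 05C75}
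\keywords{Homological shift ideals, Edge ideals, Betti splittings, Chordal graphs, Cut complexes, Powers of ideals}

\begin{abstract}
A monomial ideal has homological linear resolution if all its homological shift ideals have a linear resolution. We classify the graphs whose edge ideal has this property by forbidden induced subgraphs, and we show that their homological shift ideals are vertex splittable. This proves a conjecture of Chau, Das and Maithani. For an arbitrary edge ideal with linear resolution, we locate the first homological shift ideal which is not linear, and we prove that the $i$th one has regularity at most $\lfloor(i+2)^2/4\rfloor+1$. This bound is sharp for all $i$. Finally, Ficarra and Qureshi conjectured that all large powers of an edge ideal with linear resolution have homological linear resolution. We show that this fails for almost all such ideals.
\end{abstract}

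\maketitle

\section*{Introduction}

Let $G$ be a finite simple graph on the vertex set $V$, and let $S=K[x_v:v\in V]$ be a polynomial ring over a field $K$. The \textit{edge ideal} $I(G)$ is generated by the monomials $x_vx_w$ with $vw\in E(G)$. Two classical theorems govern the linearity of its syzygies. By Fr\"oberg \cite{Fr}, $I(G)$ has a linear resolution exactly when the complement $G^c$ is chordal. By Herzog, Hibi and Zheng \cite{HHZ1}, all powers of $I(G)$ then have a linear resolution too.

Herzog, Moradi, Rahimbeigi and Zhu \cite{HMRZ} proposed to look for linearity also among the multidegrees of the syzygies. The $i$th \textit{homological shift ideal} $\HS_i(I)$ of a monomial ideal $I$ is generated by the monomials $u$ with $\beta_{i,u}(I)\ne0$. One says that $I$ has \textit{homological linear resolution}, or \textit{homological linear quotients}, if every $\HS_i(I)$ has the corresponding property. Which graphs have an edge ideal of this kind? If $G^c$ is chordal, then $\HS_1(I(G))$ has linear quotients \cite[Theorem 4.7]{HMRZ}, and at first the same was expected for all $i$. Ficarra and Herzog \cite{FH} found a counterexample on six vertices. Positive results were obtained when $G^c$ is a forest \cite{FH} or a block graph \cite{TBR}. Later, Chau, Das and Maithani \cite{CDM} extended the counterexample to a sequence of chordal graphs $H_n$, $n\ge6$. They conjectured that \textit{$I(G)$ has homological linear quotients if and only if $G^c$ is chordal and has no induced $H_n$}. They proved that the condition is necessary, and that it is sufficient for graphs with at most ten vertices.

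Crupi and Ficarra \cite{CF} approached the dual problem, for cover ideals, through Betti splittings, and they brought powers into the picture with a conjecture on Cohen--Macaulay very well--covered graphs. Roy and Saha \cite{RS} showed that this conjecture, as well as \cite[Theorem 4.1]{CF}, does not hold in general. For powers of edge ideals, Ficarra and Qureshi \cite[Conjecture B]{FQ2} conjectured that \textit{if $I(G)$ has a linear resolution, then so does $\HS_i(I(G)^k)$ for all $i$ and all $k\gg0$}. They verified this for $i\le1$ and for several families of graphs.

In this article we solve the classification problem for edge ideals. We prove the conjecture of Chau, Das and Maithani in a stronger form, and we disprove the conjecture of Ficarra and Qureshi.

The article is organized as follows. Section \ref{sec:1} reviews multigraded Betti numbers, vertex splittings and clique trees.

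Section \ref{sec:2} is the combinatorial core. We attach squarefree monomial ideals to a tree whose edges are labeled by sets, and we show that they are vertex splittable unless the tree carries a small \textit{obstruction} (Proposition \ref{Prop:tree}). In a clique tree, every obstruction produces an induced $H_n$ (Proposition \ref{Prop:extract}).

Our main result is in Section \ref{sec:3}. For every $p\ge0$, the ideals $\HS_0(I(G)),\dots,\HS_p(I(G))$ all have a linear resolution if and only if they are all vertex splittable, if and only if $G^c$ is chordal and has no induced $H_n$ with $n\le p+4$ (Theorem \ref{Thm:main}). The same method measures how badly linearity can fail. If $I(G)$ has a linear resolution, then
$$
\reg\HS_i(I(G))\ \le\ \lfloor(i+2)^2/4\rfloor+1,
$$
whatever the number of vertices, and equality occurs for every $i$ (Theorem \ref{Thm:reg}). We also characterize the graphs all of whose \textit{cut complexes}, in the sense of \cite{Cut1}, are shellable (Corollary \ref{Cor:cut}).

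Section \ref{sec:4} deals with powers. The theorem of Herzog, Hibi and Zheng has no homological analogue (Example \ref{Ex:square}). Moreover, every squarefree monomial ideal generated in one degree $d\ge2$ occurs, up to a monomial factor, as a restriction of $\HS_i(I(G)^k)$ for all $k\gg0$, where $i$ is fixed and $I(G)$ has a linear resolution (Theorem \ref{Thm:universal}). It follows that the conjecture of Ficarra and Qureshi fails for every $i\ge10$, and for almost all graphs to which it applies (Corollaries \ref{Cor:FQ} and \ref{Cor:almost}).

\section{Preliminaries}\label{sec:1}

We fix the notation and state the known results that are used later. For $W\subseteq V$ we write $\x_W=\prod_{v\in W}x_v$. We abbreviate $W\cup\{v\}$ and $W\setminus\{v\}$ to $W\cup v$ and $W\setminus v$.

\subsection{A glimpse of homological shift ideals.}
Let $I\subset S$ be a monomial ideal with minimal generating set $\G(I)$. We identify multidegrees with monomials. Suppose that $I$ is generated in degree $d$. Then $I$ has a \textit{linear resolution} if $\beta_{i,u}(I)\neq0$ implies $\deg u=d+i$, and $I$ is \textit{linearly related} if this holds for $i=1$. A monomial ideal has \textit{linear quotients} if its minimal generators can be ordered as $u_1,\dots,u_s$ so that each $(u_1,\dots,u_{j-1}):u_j$ is generated by variables. For an ideal generated in one degree, this implies a linear resolution \cite[Proposition 8.2.1]{HH}. By convention the zero ideal has all these properties, and $\reg(0)=-\infty$.

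Let $u\ne1$ be a monomial, let $W=\supp(u)=\{v:x_v\text{ divides }u\}$, and let $g=u/\x_W$. Hochster's formula \cite[Theorems 1.34 and 5.6]{MS} can be written as
\begin{equation}\label{eq:Hochster}
\beta_{i,u}(I)=\dim_K\widetilde H^{|W|-i-2}(\Delta_u;K),\qquad \Delta_u=\{F\subseteq W\ :\ g\x_F\notin I\}.
\end{equation}

For a monomial $w$, the \textit{restriction} $I^{\le w}$ is the ideal generated by the elements of $\G(I)$ which divide $w$.

\begin{Lemma}\label{Lem:restriction}
\textup{(\cite[Lemma 4.4]{HHZ2}).} If $u$ divides $w$, then $\beta_{i,u}(I^{\le w})=\beta_{i,u}(I)$ for all $i$. Otherwise $\beta_{i,u}(I^{\le w})=0$.
\end{Lemma}

If $I$ is generated in degree $d$ and has a linear resolution, then $\HS_i(I)$ is generated in degree $d+i$, and $\G(\HS_i(I))=\{u:\beta_{i,u}(I)\ne0\}$. The generators of small support are easy to recognize.

\begin{Lemma}\label{Lem:support}
Let $I$ be generated in degree $d\ge1$ and have a linear resolution. Let $u$ be a monomial of degree $d+i$, and set $W=\supp(u)$ and $g=u/\x_W$.
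\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u\in\G(\HS_i(I))$, then $|W|\ge i+1$. If equality holds, then $gx_v\in I$ for all $v\in W$.
\item Suppose that $|W|=i+2$. Let $\Gamma(u)$ be the graph on $W$ in which two distinct vertices $v,v'$ are adjacent if $gx_vx_{v'}\notin I$. Then $u\in\G(\HS_i(I))$ if and only if $\Gamma(u)$ is disconnected.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use (\ref{eq:Hochster}). Reduced cohomology vanishes in degrees less than $-1$, and in degree $-1$ it is nonzero only for the complex $\{\emptyset\}$. This gives (a). In (b) we have $\deg g=d-2$. Hence all elements of $W$ are vertices of $\Delta_u$, and $\Gamma(u)$ is the $1$--skeleton of $\Delta_u$.
\end{proof}

\subsection{A glimpse of vertex splittings.}
Following Moradi and Khosh-Ahang \cite{MK}, the class of \textit{vertex splittable} ideals is defined recursively. It contains $(0)$, $S$ and the principal monomial ideals. It contains $I=x_vI_1+I_2$ whenever $I_2\subseteq I_1$ are vertex splittable ideals whose generators do not involve $x_v$, and $\G(I)$ is the disjoint union of $\G(x_vI_1)$ and $\G(I_2)$. A vertex splittable ideal has linear quotients, and the above decomposition is a Betti splitting in the sense of \cite{FHV}; see \cite[Theorems 2.4 and 2.8]{MK}.

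It is convenient to work with families of sets. Let $\F$ be a family of $r$--subsets of a finite set $U$, and let $I(\F)=(\x_W:W\in\F)$. We call $\F$ \textit{splittable} if $I(\F)$ is vertex splittable. This is always the case if $\F=\emptyset$ or $r\le1$. For $v\in U$, consider the following families of subsets of $U\setminus v$:
$$
\F/v=\{W\setminus v\ :\ v\in W\in\F\},\qquad \F-v=\{W\in\F\ :\ v\notin W\}.
$$
We call $v$ a \textit{splitting element} of $\F$ if for each $W\in\F-v$ there is $w\in W$ with $(W\setminus w)\cup v\in\F$. In this case
\begin{equation}\label{eq:split}
I(\F)=x_vI(\F/v)+I(\F-v)\quad\text{and}\quad I(\F-v)\subseteq I(\F/v).
\end{equation}
So $\F$ is splittable if it has a splitting element $v$ such that $\F/v$ and $\F-v$ are splittable.

\subsection{A glimpse of chordal graphs.}
For a graph $H$, we denote by $H[W]$ the subgraph induced on $W$. A vertex is \textit{simplicial} if its neighbors form a clique or, equivalently, if it lies in only one maximal clique. The graph $H$ is \textit{chordal} if it has no induced cycle of length at least four.

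\begin{Theorem}\label{Thm:Froberg}
\textup{(\cite{Fr}, \cite[Theorem 3.2]{HHZ1}).} The ideal $I(G)$ has a linear resolution if and only if $G^c$ is chordal. In this case $I(G)^k$ has a linear resolution for all $k\ge1$.
\end{Theorem}

For $m\ge2$, we set
$$
\D_m(H)=\{W\subseteq V(H)\ :\ |W|=m\ \text{and}\ H[W]\ \text{is disconnected}\}.
$$
The multigraded shifts of an edge ideal are squarefree. Hence Lemma \ref{Lem:support}(b) gives the following known description; compare \cite[Theorem 4.1]{HMRZ}. If $G^c$ is chordal, then
\begin{equation}\label{eq:HS}
\HS_i(I(G))=I(\D_{i+2}(G^c))\qquad\text{for all }i\ge0.
\end{equation}

Every chordal graph $H$, connected or not, has a \textit{clique tree} \cite{Ga}. This is a tree $T$ whose nodes are the maximal cliques of $H$, such that the nodes containing any given vertex form a subtree. For an edge $e=QQ'$ of $T$ we set $C_e=Q\cap Q'$. If a vertex is not in $C_e$, then all nodes containing it lie on one side of $e$. Therefore, two vertices which are not in $C_e$ and lie on different sides of $e$ are not adjacent.

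We now recall the graphs of \cite{CDM}, with a different labeling.

\begin{Definition}\label{Def:Hn}
For $n\ge6$, the graph $H_n$ consists of an induced path $p_0,p_1,\dots,p_{n-3}$ and two further vertices $a$ and $b$. The vertex $a$ is adjacent to every other vertex except $p_0$, and $b$ is adjacent to every other vertex except $p_{n-3}$.
\end{Definition}

\begin{Example}\label{Ex:Hn}
The graph $H_n$ is chordal. It has a clique tree which is a path, and the sets $C_e$ along this path are
$$
\{p_1,b\},\qquad \{p_j,a,b\}\ \ (2\le j\le n-5),\qquad \{p_{n-4},a\}.
$$
A set meeting all of them induces a connected graph. Thus the only pairs of vertices whose removal disconnects $H_n$ are $\{p_1,b\}$ and $\{p_{n-4},a\}$. These pairs are disjoint. So $I(\D_{n-2}(H_n))$ is a monomial multiple of $(x_{p_1}x_b,\,x_{p_{n-4}}x_a)$, and it is not linearly related. This observation is due to \cite{FH} for $n=6$ and to \cite{CDM} in general.
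\end{Example}

\section{Betti splittings of ideals attached to trees}\label{sec:2}

Our induction will delete and contract edges of a clique tree. For this reason we work with the following more flexible objects. For edges $e,g$ of a tree, let $[e,g]$ be the set of edges of the shortest path which contains both.

\begin{Definition}
A \textit{tree system} on a finite set $U$ is a finite tree $T$ together with subsets $C_e\subseteq U$, $e\in E(T)$, such that
\begin{equation}\label{eq:convex}
C_e\cap C_g\subseteq C_h\qquad\text{for all }h\in[e,g].
\end{equation}
For $r\ge0$, we set
$$
\N_r(T)=\{W\subseteq U\ :\ |W|=r\ \text{and}\ W\cap C_e=\emptyset\ \text{for some }e\in E(T)\}.
$$
\end{Definition}

A clique tree is a tree system on any set of vertices that contains all $C_e$.

\begin{Definition}\label{Def:obstruction}
An \textit{obstruction} of a tree system is a quadruple $(B,W,e,g)$, where $B,W\subseteq U$, $|B|=2$, and $e,g$ are edges, such that
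\begin{enumerate}[label=\textup{(\roman*)}]
\item $B\subseteq C_e$ and $W\cap C_e=\emptyset$,
\item $B\cap C_g=\emptyset$,
\item for each $h\in[e,g]$, we have $B\subseteq C_h$ or $|W\cap C_h|\ge2$.
\end{enumerate}
Its \textit{size} is $|W|$. The system is \textit{$r$--free} if it has no obstruction of size at most $r$.
\end{Definition}

For instance, the first and the last edge in Example \ref{Ex:Hn}, together with $B=\{p_1,b\}$ and $W=\{a,p_2,\dots,p_{n-4}\}$, form an obstruction of size $n-4$. Our first result is a converse.

\begin{Proposition}\label{Prop:extract}
Let $T$ be a clique tree of a chordal graph $H$. If $T$ has an obstruction of size at most $r$, then $H$ has an induced $H_n$ with $6\le n\le r+4$.
\end{Proposition}
\begin{proof}
Among the obstructions $(B,W,e,g)$ of size at most $r$, choose one for which $[e,g]$ is shortest and, subject to this, $|W|$ is smallest. Let $e=e_0,e_1,\dots,e_t=g$ be the edges of the path, with $e_j=Q_jQ_{j+1}$. Note that $t\ge1$. Set $C_j=C_{e_j}$ and $Z=B\cup W$.
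\smallskip

\noindent\textsc{Step 1.} We determine the shape of the obstruction. The set $C_{t-1}$ meets $B$, since otherwise we could replace $g$ by $e_{t-1}$. By (\ref{eq:convex}),
\begin{equation}\label{eq:b}
\text{some }b\in B\text{ belongs to all of }C_0,\dots,C_{t-1}.
\end{equation}
For $0<j<t$, the set $C_j$ meets $W$. Otherwise $B\subseteq C_j$ by (iii), and we could replace $e$ by $e_j$. Together with (iii) and (\ref{eq:b}), this gives
\begin{equation}\label{eq:three}
|C_j\cap Z|\ge3\qquad\text{for }0<j<t.
\end{equation}

Let $A=C_t\cap Z=C_t\cap W$. Then $|A|\ge2$. By (\ref{eq:convex}), for each $w\in A$ the indices $j$ with $w\in C_j$ form an interval ending at $t$. Choose $w\in A$ for which this interval is shortest. Then every $C_j$ containing $w$ contains $A$. If $|A|\ge3$, we could therefore replace $W$ by $W\setminus w$. Hence $|A|=2$.

By (\ref{eq:three}) and the equality $C_0\cap Z=B$, the quadruple $(A,Z\setminus A,g,e)$ is an obstruction with the same size and the same path. So the argument for (\ref{eq:b}) shows that some $a\in A$ belongs to all of $C_1,\dots,C_t$. Write $A=\{a,a'\}$ and $B=\{b,b'\}$. These four vertices are distinct.
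\smallskip

\noindent\textsc{Step 2.} We construct the induced subgraph. Let
$$
Y=(Z\setminus\{a,b\})\cap(C_0\cup\dots\cup C_t).
$$
We have $Y\cap C_0=\{b'\}$ and $Y\cap C_t=\{a'\}$, and $Y$ meets all the other $C_j$ by (\ref{eq:three}). Since $C_{j-1}\cup C_j$ is contained in the clique $Q_j$, the graph $H[Y]$ is connected. Let $b'=p_1,p_2,\dots,p_s=a'$ be a shortest path in $H[Y]$. It is induced, and $2\le s\le|Z|-2\le r$.

Each $p_l$ lies in one of $Q_1,\dots,Q_t$, while $a$ and $b$ lie in all of these cliques. Hence $a$ and $b$ are adjacent to each other and to $p_1,\dots,p_s$.

Choose $p_0\in Q_0\setminus Q_1$ and $p_{s+1}\in Q_{t+1}\setminus Q_t$. The vertex $p_0$ is not in $Q_1\cup\dots\cup Q_{t+1}$, and its neighbors in this set are exactly the elements of $C_0$. Likewise, $p_{s+1}$ is not in $Q_0\cup\dots\cup Q_t$, and its neighbors in this set are exactly the elements of $C_t$. Thus, among the chosen vertices, $p_0$ is adjacent precisely to $p_1$ and $b$, and $p_{s+1}$ is adjacent precisely to $p_s$ and $a$. So $a,b,p_0,\dots,p_{s+1}$ induce $H_{s+4}$.
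\end{proof}

We now turn to the splittings. The next lemma describes the families at which our induction stops.

\begin{Lemma}\label{Lem:base}
Let $\F$ be a family of $r$--subsets of $U$, and let $C\subseteq U$. Suppose that $\F$ contains every $r$--subset of $U\setminus C$, and that $|W\cap C|\le1$ for all $W\in\F$. Then $\F$ is splittable.
\end{Lemma}
\begin{proof}
We use induction on $|U|$. We may assume that $r\ge2$ and $\F\neq\emptyset$, so that there is some $v\in U\setminus C$. Given $W\in\F-v$, choose $w\in W$ with $(W\setminus w)\cap C=\emptyset$. Then $(W\setminus w)\cup v\in\F$. Hence $v$ is a splitting element. Both $\F/v$ and $\F-v$ satisfy the hypotheses on $U\setminus v$ with the same set $C$, so they are splittable.
\end{proof}

\begin{Proposition}\label{Prop:tree}
If a tree system $T$ is $r$--free, then $\N_r(T)$ is splittable.
\end{Proposition}
\begin{proof}
We use induction on $|U|+|E(T)|$, for all $r$ at once. We may assume that $r\ge2$ and that $T$ has an edge.

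Call an edge $e$ \textit{dominant} if $|C_e\setminus C_g|\le1$ for all edges $g$. If $e$ is dominant, then every member of $\N_r(T)$ has at most one element in $C_e$, and Lemma \ref{Lem:base} applies with $C=C_e$. So we may assume that no edge is dominant.

Observe that
\begin{equation}\label{eq:nested}
\text{if $e$ and $g$ share a node and $|C_e|\le|C_g|$, then $|C_e\setminus C_g|\le1$.}
\end{equation}
Otherwise there are $2$--subsets $B\subseteq C_e\setminus C_g$ and $W\subseteq C_g\setminus C_e$, and $(B,W,e,g)$ is an obstruction of size $2\le r$.

If $T$ were a star, an edge $e$ with $|C_e|$ minimal would be dominant by (\ref{eq:nested}). Hence a longest path of $T$ has at least three edges. Let $Q$ be its second node and $f$ its second edge. The remaining edges at $Q$, say $e_1,\dots,e_q$ with $q\ge1$, all end in leaves. There are two cases.
\smallskip

\noindent\textsc{Case 1.} Suppose that $C_{e_j}\subseteq C_f$ for all $j$. Let $T'$ be the tree system obtained by contracting $f$. Since $C_{e_1}\subseteq C_f$, we have $\N_r(T')=\N_r(T)$.

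Every obstruction $(B,W,e,g)$ of $T'$ is an obstruction of $T$. Indeed, only condition (iii) for $h=f$ has to be checked. If $f\in[e,g]$, then one of $e,g$ is some $e_j$, and (iii) passes from $e_j$ to $f$ because $C_{e_j}\subseteq C_f$. So $T'$ is $r$--free, and we conclude by induction.
\smallskip

\noindent\textsc{Case 2.} Suppose that there is $v\in C_{e_j}\setminus C_f$ for some $j$. Let $E_v=\{h\in E(T):v\in C_h\}$. By (\ref{eq:convex}), $E_v\subseteq\{e_1,\dots,e_q\}$.

Consider two tree systems on $U\setminus v$. The system $T_0$ is obtained by removing $v$ from all the sets $C_h$. The system $T_1$ is obtained by deleting the edges in $E_v$ together with their leaves. Then
$$
\N_r(T)-v=\N_r(T_0),\qquad \N_r(T)/v=\N_{r-1}(T_1).
$$
An obstruction of $T_0$ or $T_1$ is an obstruction of $T$. So both families are splittable by induction, and it remains to prove that $v$ is a splitting element.

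Suppose it is not. Then there is $W\in\N_r(T)-v$ such that $(W\setminus w)\cup v\notin\N_r(T)$ for all $w\in W$. This forces
\begin{equation}\label{eq:double}
|W\cap C_h|\ge2\qquad\text{for all }h\notin E_v.
\end{equation}
Let $e$ be an edge with $W\cap C_e=\emptyset$. By (\ref{eq:double}), $e\in E_v$. An edge ending in a leaf can only be the first or the last edge of a path. Hence a path from an edge in $E_v$ to an edge outside $E_v$ contains no second edge of $E_v$. It follows that
\begin{equation}\label{eq:everywhere}
C_e\setminus v\subseteq C_h\qquad\text{for all }h\notin E_v.
\end{equation}
Indeed, if $y\in C_e\setminus v$ and $y\notin C_h$, then $(\{v,y\},W,e,h)$ is an obstruction of size $r$, by (\ref{eq:double}).

Now choose $e^*\in E_v$ with $|C_{e^*}|$ minimal. Since $e^*$ is not dominant, there is an edge $g$ with $|C_{e^*}\setminus C_g|\ge2$. By (\ref{eq:nested}), $g\notin E_v$. Choose $z\in C_{e^*}\setminus C_g$ with $z\ne v$. By (\ref{eq:everywhere}), $z\notin C_e$. Thus $C_{e^*}\setminus C_e=\{z\}$, by (\ref{eq:nested}).

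Since $|C_{e^*}|\le|C_e|$, there is also an element $y\in C_e\setminus C_{e^*}$. We have $y\notin W$ and $y\ne v$. By (\ref{eq:everywhere}), $y\in C_h$ for all $h\notin E_v$. Set
$$
W'=\begin{cases}W&\text{if }z\notin W,\\ (W\setminus z)\cup y&\text{if }z\in W.\end{cases}
$$
Then $|W'|=r$. We have $W'\cap C_{e^*}=\emptyset$, because $C_{e^*}\subseteq C_e\cup z$ and $y\notin C_{e^*}$. Moreover, (\ref{eq:double}) remains true for $W'$, since $y$ compensates for the possible loss of $z$. Therefore $(\{v,z\},W',e^*,g)$ is an obstruction of size $r$. This contradiction completes the proof.
\end{proof}

\section{Homological shifts of edge ideals and applications to cut complexes}\label{sec:3}

In this section we prove the classification and the regularity bound. Both are reduced to tree systems by splitting off simplicial vertices, a familiar device for chordal graphs (see, for instance, \cite{MK,HMRZ}). Here a vertex which has been split off is kept in the graph, and all the sets under consideration are required to contain it.

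\begin{Setup}\label{Setup}
Let $H$ be a chordal graph on $V$, let $m\ge2$, and let $F$ be a set of simplicial vertices of $H$. Set $r=m-|F|$ and
$$
\D_m(H;F)=\{W\setminus F\ :\ F\subseteq W\in\D_m(H)\}.
$$
This is a family of $r$--subsets of $V\setminus F$, and $\D_m(H;\emptyset)=\D_m(H)$.
\end{Setup}

\begin{Lemma}\label{Lem:reduction}
Assume Setup \ref{Setup}. Suppose that $r\ge2$ and that $\D=\D_m(H;F)$ is not empty.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every simplicial vertex $v\notin F$ is a splitting element of $\D$, and
$$
\D/v=\D_m(H;F\cup v),\qquad \D-v=\D_m(H[V\setminus v];F).
$$
\item Suppose that $F$ contains all simplicial vertices, and let $T$ be a clique tree of $H$. Then $T$ is a tree system on $V\setminus F$, it has at least two and at most $|F|$ leaves, and $\D=\N_r(T)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a). The two equalities hold by definition; note that the vertices of $F$ remain simplicial in $H[V\setminus v]$. Let $F\subseteq W\in\D_m(H)$ with $v\notin W$. The neighbors of $v$ form a clique, so they meet at most one component of $H[W]$. Hence $W$ is a disjoint union of nonempty sets $W_1,W_2$ with no edge between $W_1\cup v$ and $W_2$. Since $|W\setminus F|\ge2$, there is $w\in W\setminus F$ with $W_2\ne\{w\}$. Then $(W\setminus w)\cup v$ contains $F$ and belongs to $\D_m(H)$.

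(b). A simplicial vertex lies in no $C_e$, so $T$ is a tree system on $V\setminus F$. Since $\D\neq\emptyset$, the graph $H$ is not complete, and $T$ has at least two leaves. Each leaf contains a vertex which is not in the neighboring node, and thus in no other node. This vertex is simplicial. Hence there are at most $|F|$ leaves.

Let $F\subseteq W\subseteq V$. For each edge $e$, there is a leaf on either side of $e$, and so $W$ has vertices on both sides. Thus $H[W]$ is disconnected if $W\cap C_e=\emptyset$. Conversely, suppose that $W$ meets all $C_e$. Then the cliques $W\cap Q$ and $W\cap Q'$ intersect for every edge $QQ'$ of $T$, and $H[W]$ is connected. This proves that $\D=\N_r(T)$.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{Thm:main}
Let $G$ be a graph and let $p\ge0$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
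\item $\HS_i(I(G))$ is vertex splittable for $0\le i\le p$.
\item $\HS_i(I(G))$ has linear quotients for $0\le i\le p$.
\item $\HS_i(I(G))$ has a linear resolution for $0\le i\le p$.
\item $I(G)$ has a linear resolution, and $\HS_i(I(G))$ is linearly related for $0\le i\le p$.
\item $G^c$ is chordal and has no induced $H_n$ with $6\le n\le p+4$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Each of (i)--(iii) implies that $I(G)=\HS_0(I(G))$ has a linear resolution, and thus that every $\HS_i(I(G))$ is generated in one degree. So (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv).
\smallskip

(iv)$\Rightarrow$(v). This is the argument of \cite{CDM}. By Theorem \ref{Thm:Froberg}, $G^c$ is chordal. Suppose that $G^c[W]=H_n$. By (\ref{eq:HS}),
$$
\HS_{n-4}(I(G))^{\le\x_W}=I(\D_{n-2}(H_n)).
$$
By Example \ref{Ex:Hn} and Lemma \ref{Lem:restriction}, $\HS_{n-4}(I(G))$ is not linearly related. Hence $n>p+4$.
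\smallskip

(v)$\Rightarrow$(i). Fix $m$ with $2\le m\le p+2$. By (\ref{eq:HS}), it is enough to prove the following claim: \textit{in Setup \ref{Setup}, if $H$ has no induced $H_n$ with $n\le m+2$, then $\D=\D_m(H;F)$ is splittable.}

We use induction on $|V\setminus F|$, and we may assume that $r\ge2$ and $\D\ne\emptyset$. If some simplicial vertex $v$ is not in $F$, then $v$ is a splitting element by Lemma \ref{Lem:reduction}(a), and both $\D/v$ and $\D-v$ are splittable by induction.

Otherwise, Lemma \ref{Lem:reduction}(b) gives $\D=\N_r(T)$ and $|F|\ge2$. Thus $r+4\le m+2$, and $T$ is $r$--free by Proposition \ref{Prop:extract}. By Proposition \ref{Prop:tree}, $\D$ is splittable.
\end{proof}

In particular, suppose that $G^c$ is chordal and that $H_n$ is the smallest graph of Definition \ref{Def:Hn} induced in it. Then $\HS_{n-4}(I(G))$ is the first homological shift ideal without a linear resolution. Letting $p$ vary, we obtain \cite[Conjecture 1.1]{CDM}, together with its counterpart for linear resolutions.

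\begin{Corollary}\label{Cor:CDM}
Let $G$ be a graph. Over any field, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I(G)$ has homological linear quotients.
\item $I(G)$ has homological linear resolution.
\item $G^c$ is chordal and has no induced $H_n$ with $n\ge6$.
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, one may replace $I(G)$ by any quadratic monomial ideal whose polarization is $I(G)$.
\end{Corollary}
\begin{proof}
Only the last assertion needs a proof. Polarization commutes with $\HS_i$ \cite[Proposition 1.14]{HMRZ} and preserves graded Betti numbers. Moreover, a monomial ideal has linear quotients if and only if its polarization does \cite[Lemma 3.3]{SJ}.
\end{proof}

\begin{Example}\label{Ex:classes}
(a) Each $H_n$ contains the clique $\{a,b,p_1,p_2\}$, and each $H_n$ is $2$--connected but not complete. So Corollary \ref{Cor:CDM}(iii) holds if $G^c$ is a chordal graph without $K_4$, or a block graph. This includes the results on forests and block graphs in \cite{FH,TBR}.

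(b) The complement of $H_6$ is the \textit{double star}, that is, an edge with two leaves attached to each endpoint. For $n\ge7$, the complement of $H_n$ contains the triangle $p_0p_2p_4$. Hence, for a bipartite graph $G$, the ideal $I(G)$ has homological linear resolution if and only if it has a linear resolution and $G$ has no induced double star.
\end{Example}

Next we consider all edge ideals with linear resolution, including those excluded by Corollary \ref{Cor:CDM}.

\begin{Theorem}\label{Thm:reg}
If $I(G)$ has a linear resolution, then
$$
\reg\HS_i(I(G))\ \le\ \Big\lfloor\frac{(i+2)^2}{4}\Big\rfloor+1\qquad\text{for all }i\ge0.
$$
For every $i$, there is such a graph for which equality holds.
\end{Theorem}
\begin{proof}
Set $m=i+2$ and $\rho=\lfloor m^2/4\rfloor+1$. Note that $m\le\rho$. By (\ref{eq:HS}), it is enough to show that, in Setup \ref{Setup}, the family $\D=\D_m(H;F)$ satisfies
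$$
\reg I(\D)\le\rho-|F|.
$$
We use induction on $|V\setminus F|$, and we may assume that $\D\neq\emptyset$. If $r\le1$, then $\reg I(\D)=r=m-|F|$. Let $r\ge2$.
\smallskip

\noindent\textsc{Case 1.} Some simplicial vertex $v$ is not in $F$. Set $I_1=I(\D/v)$ and $I_2=I(\D-v)$. By Lemma \ref{Lem:reduction}(a) and (\ref{eq:split}), there is an exact sequence
$$
0\rightarrow x_vI_2\rightarrow x_vI_1\oplus I_2\rightarrow I(\D)\rightarrow0.
$$
Hence $\reg I(\D)\le\max\{\reg I_1+1,\reg I_2\}$, which is at most $\rho-|F|$ by induction.
\smallskip

\noindent\textsc{Case 2.} All simplicial vertices are in $F$. Then $\D=\N_r(T)$ as in Lemma \ref{Lem:reduction}(b). An element lying in all $C_e$ occurs in no member of $\D$. Let $U$ be the set of the other elements of $V\setminus F$.

Every edge of $T$ lies on a path joining two leaves. By (\ref{eq:convex}), it follows that $U$ is covered by the sets $U\setminus C_e$, where $e$ ends in a leaf. There are at most $|F|$ such sets. So every subset of $U$ with more than $|F|(r-1)$ elements contains a member of $\D$. In other words, $I(\D)$ is the Stanley--Reisner ideal of a complex on $U$ whose faces have at most $|F|(r-1)$ elements. By (\ref{eq:Hochster}),
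$$
\reg I(\D)\le|F|(r-1)+1=|F|(m-|F|)+1-|F|\le\rho-|F|.
$$

It remains to prove sharpness. Let $\ell=\lfloor m/2\rfloor$ and $s=\lceil m/2\rceil$. Let $G$ be obtained from the complete graph on $F=\{v_1,\dots,v_\ell\}$ by attaching a set $M_j$ of $s$ leaves to each $v_j$. In $G^c$, the set $M=M_1\cup\dots\cup M_\ell$ is a clique, $F$ is independent, and the neighborhood of $v_j$ is $M\setminus M_j$. So $G^c$ is chordal.

An $m$--set $W$ has at least $s$ elements in $M$. It is disconnected in $G^c$ if and only if $W\cap M\subseteq M_j$ for some $v_j\in W$, that is, if and only if $W=F\cup M_j$ for some $j$. Therefore
$$
\HS_i(I(G))=\x_F\cdot(\x_{M_1},\dots,\x_{M_\ell}).
$$
The second factor is a complete intersection. So the regularity is $\ell+\ell(s-1)+1=\rho$.
\end{proof}

The bound equals the generating degree $i+2$ exactly for $i=0$ and $i=1$. These are the two cases in which linearity was known for all graphs with chordal complement.

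We close the section with an application to topological combinatorics. The \textit{$m$--cut complex} $\Delta_m(H)$ of a graph $H$ is the simplicial complex whose facets are the complements of the members of $\D_m(H)$. These complexes were introduced in \cite{Cut1} in order to extend Fr\"oberg's theorem, and their shellability is studied in \cite{Cut1,Cut2} for many families of graphs. We regard the void complex as having all the properties below.

\begin{Corollary}\label{Cor:cut}
Let $H$ be a graph and let $m\ge2$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta_2(H),\dots,\Delta_m(H)$ are vertex decomposable.
\item $\Delta_2(H),\dots,\Delta_m(H)$ are shellable.
\item $\Delta_2(H),\dots,\Delta_m(H)$ are Cohen--Macaulay over $K$.
\item $H$ is chordal and has no induced $H_n$ with $6\le n\le m+2$.
\end{enumerate}
\end{Corollary}
\begin{proof}
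The ideal $I(\D_j(H))$ is the Alexander dual of the Stanley--Reisner ideal of $\Delta_j(H)$. Under this duality, vertex decomposability corresponds to vertex splittability \cite[Theorem 2.3]{MK}, and the Cohen--Macaulay property corresponds to having a linear resolution \cite{ER}. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for all pure complexes. Since $I(\D_2(H))=I(H^c)$, condition (iii) implies that $H$ is chordal. Now (iii)$\Rightarrow$(iv)$\Rightarrow$(i) follow from (\ref{eq:HS}) and Theorem \ref{Thm:main}.
\end{proof}

It is essential to consider all the indices up to $m$ together. Indeed, every pure simplicial complex is a cut complex of some chordal graph \cite{Cut1}. So a classification for a single arbitrary index would include a classification of all Cohen--Macaulay complexes.

\section{Homological shifts of powers of edge ideals}\label{sec:4}

Corollary \ref{Cor:CDM} is the homological version of the first half of Theorem \ref{Thm:Froberg}. We begin by showing that the second half has no such version. We use repeatedly that a monomial of degree $2k$ lies in $I(G)^k$ if and only if it is a product of $k$ edges.

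\begin{Example}\label{Ex:square}
Let $H$ consist of the path $1,2,3,4,5,6$ and a vertex $7$ adjacent to $2,3,4,5$. This graph is chordal and has no $K_4$. Let $G=H^c$ and $I=I(G)$. By Example \ref{Ex:classes}(a), $I$ has homological linear quotients. Set $\pi=x_1\cdots x_7$ and $w=\pi x_2x_3x_4x_5$. We claim that
$$
\HS_5(I^2)^{\le w}=\pi\cdot(x_2x_4,\,x_3x_5).
$$
By Lemma \ref{Lem:restriction}, it follows that $\HS_5(I^2)$ is not linearly related.

We apply Lemma \ref{Lem:support} to $I^2$. Let $u$ be a divisor of $w$ of degree $9$, with support $W$. Then $g=u/\x_W$ divides $x_2x_3x_4x_5$. If $u\in\G(\HS_5(I^2))$ and $|W|<7$, then $|W|=6$, $\deg g=3$, and $gx_v\in I^2$ for all $v\in\supp(g)$. So $\supp(g)$ is a triangle of $G$. This is impossible, since the only edges of $G$ on $\{2,3,4,5\}$ are $24$, $25$ and $35$.

Now let $|W|=7$ and $g=x_jx_l$. If $jl\notin E(G)$, then $x_j^2x_lx_v\notin I^2$ for all $v$. So $j$ is adjacent to all other vertices of $\Gamma(u)$, and $\Gamma(u)$ is connected. If $jl\in E(G)$, then $\Gamma(u)$ is obtained from $H$ by deleting the edges $vv'$ with $v\in N_G(j)$ and $v'\in N_G(l)$. These neighborhoods are
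$$
N_G(2)=\{4,5,6\},\ \ N_G(3)=\{1,5,6\},\ \ N_G(4)=\{1,2,6\},\ \ N_G(5)=\{1,2,3\}.
$$
For $jl=24$, $35$, $25$, the only deleted edge is $56$, $12$, $34$, respectively. The first two deletions disconnect $H$, and the third does not. The claim follows.
\end{Example}

We now pass to large powers. If $I$ has linear powers, then $\reg\HS_i(I^k)$ is eventually a linear function of $k$ \cite{FQ1}. For an edge ideal with linear resolution, \cite[Conjecture B]{FQ2} predicts that this function is $2k+i$, whenever the ideals are nonzero. In the rest of the section we identify each vertex with the corresponding variable. A graph is \textit{split} if its vertex set is the disjoint union of a clique and an independent set. Split graphs are chordal, and their complements are split.

\begin{Construction}\label{Constr}
Let $d\ge2$, and let $M_1,\dots,M_m$ be $d$--subsets of $[n]=\{1,\dots,n\}$, not necessarily distinct. Write $\z_M=\prod_{j\in M}z_j$, and let $L=(\z_{M_1},\dots,\z_{M_m})$. The graph $G_L$ consists of
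\begin{enumerate}
\item[-] a clique $Q=\{x,y,a_1,\dots,a_m,b_1,\dots,b_n\}$,
\item[-] an independent set $\{z_1,\dots,z_n\}$,
\item[-] the edges $b_jz_j$ for $j\in[n]$, and the edges $a_tz_j$ for $j\in M_t$.
\end{enumerate}
It is split, so $I(G_L)$ has a linear resolution. Let $\pi$ be the product of its $2n+m+2$ vertices. Given an integer $k\ge(n+d)/2+1$, let $\lambda,\mu\ge0$ be the integers with $\lambda+\mu=2k-2-n-d$ and $\lambda-\mu\in\{0,1\}$. We set
$$
h_k=x^\lambda y^\mu b_1\cdots b_n,\qquad w_k=\pi h_k\z_{[n]}.
$$
Note that $\deg h_k=2k-2-d$.
\end{Construction}

\begin{Theorem}\label{Thm:universal}
In Construction \ref{Constr}, let $I=I(G_L)$ and $i=2n+m$. For all $k\ge(n+d)/2+1$, we have
$$
\HS_i(I^k)^{\le w_k}\ =\ \pi h_k\cdot L.
$$
In particular, $\beta_{j,\,\pi h_k\z_M}(\HS_i(I^k))=\beta_{j,\,\z_M}(L)$ for all $j\ge0$ and all $M\subseteq[n]$.
\end{Theorem}
\begin{proof}
By Theorem \ref{Thm:Froberg}, Lemma \ref{Lem:support} applies to $I^k$. The graph $G_L$ has $i+2$ vertices.
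\smallskip

\noindent\textsc{Step 1.} Let $u\in\G(\HS_i(I^k))$ divide $w_k$. Let $W=\supp(u)$, and let $g$ be the quotient of $u$ by the product of the variables in $W$. Then $g$ divides $h_k\z_{[n]}$, and
\begin{equation}\label{eq:deg}
\deg g=2k+i-|W|\ge2k-2=\deg h_k+d.
\end{equation}
Hence the set $Z=\{j:z_j\text{ divides }g\}$ has at least $d\ge2$ elements.

Let $j\in Z$. The only neighbor of $z_j$ which can divide $g$ is $b_j$, and $b_j^2$ does not divide $g$. Since $z_j^2$ divides $gz_j$, the monomial $gz_j$ is not a product of edges. If $|W|=i+1$, then $gz_j$ has degree $2k$, and this contradicts Lemma \ref{Lem:support}(a). Thus $|W|=i+2$, and $\Gamma(u)$ is disconnected.

By the same count, $gz_jc\in I^k$ for a vertex $c$ only if $c$ is a neighbor of $z_j$ in $G_L$. So, in $\Gamma(u)$, each $z_j$ with $j\in Z$ is adjacent to all other vertices, except possibly $b_j$ and the $a_t$ with $j\in M_t$. Since $|Z|\ge2$, one component of $\Gamma(u)$ contains $x$, $y$, all the $z_l$, all the $b_l$, and all the $a_t$ with $Z\not\subseteq M_t$. As $\Gamma(u)$ is disconnected, $Z\subseteq M_t$ for some $t$. Then $Z=M_t$, and (\ref{eq:deg}) gives $g=h_k\z_{M_t}$. Hence $u=\pi h_k\z_{M_t}$.
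\smallskip

\noindent\textsc{Step 2.} Conversely, let $g=h_k\z_{M_t}$ and $u=\pi g$. This monomial has degree $2k+i$ and divides $w_k$. By Lemma \ref{Lem:support}(b), it suffices to show that $a_t$ is isolated in $\Gamma(u)$, that is, $ga_tc\in I^k$ for all vertices $c\ne a_t$. Write
$$
g=\Big(\prod_{j\in M_t}b_jz_j\Big)\,(xy)^\mu\,\Big(x^{\lambda-\mu}\prod_{j\notin M_t}b_j\Big).
$$
The last factor is a squarefree monomial of even degree in the vertices of $Q\setminus a_t$. Pairing its variables, we express $g$ as a product of $k-1$ edges. This settles the case in which $a_tc$ is an edge of $G_L$.

In the remaining case, $c=z_j$ with $j\notin M_t$. One of the $k-1$ edges is then $b_jc'$ with $c'\in Q\setminus a_t$, and $(b_jc')a_tz_j=(b_jz_j)(a_tc')$. So again $ga_tc\in I^k$.

The statement on Betti numbers follows from Lemma \ref{Lem:restriction}.
\end{proof}

\begin{Corollary}\label{Cor:FQ}
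The conjecture of Ficarra and Qureshi \textup{\cite[Conjecture B]{FQ2}} is false over every field. More precisely:
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $i\ge10$, there is a split graph $G$ on $i+2$ vertices such that $\HS_i(I(G)^k)$ is not linearly related for any $k\ge4$.
\item For each $c\ge1$, there are a split graph $G$ and an index $i$ such that $\reg\HS_i(I(G)^k)\ge2k+i+c$ for all $k\gg0$.
\end{enumerate}
\end{Corollary}
\begin{proof}
For (a), apply Theorem \ref{Thm:universal} to $L=(z_1z_2,z_3z_4)$, repeating a generator so that $m=i-8$. For (b), take $d=c+1$ and $L=(z_1\cdots z_d,\,z_{d+1}\cdots z_{2d})$. Then $\HS_i(I(G_L)^k)$ has a minimal first syzygy of degree $2k+i+d$.
\end{proof}

Counterexamples are in fact the typical case.

\begin{Corollary}\label{Cor:almost}
Among the graphs $G$ on $[N]$ such that $I(G)$ has a linear resolution, consider those for which $\HS_{10}(I(G)^k)$ has a linear resolution for at least one $k\ge4$. Their proportion tends to zero as $N\to\infty$.
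\end{Corollary}
\begin{proof}
Let $G_0$ be the graph of Corollary \ref{Cor:FQ}(a) for $i=10$. It consists of a clique of size $8$ and an independent set of size $4$, with some edges between them. Suppose that $G_0$ is an induced subgraph of $G$, and let $k\ge4$. Then $I(G)^k$ and $I(G_0)^k$ have the same generators dividing $w_k$. By Lemma \ref{Lem:restriction}, so do their homological shift ideals. Hence $\HS_{10}(I(G)^k)$ is not linearly related.

Bender, Richmond and Wormald \cite{BRW} proved that the proportion of split graphs among the chordal graphs on $[N]$ tends to one. Passing to complements, it remains to show that almost all split graphs contain an induced $G_0$.

There are $2^{s(N-s)}$ split graphs with a prescribed partition into a clique of size $s$ and an independent set. Choose $\lfloor s/8\rfloor$ disjoint $8$--subsets of the clique and $\lfloor(N-s)/4\rfloor$ disjoint $4$--subsets of the independent set. Each pair formed by one subset of either kind induces $G_0$ with probability at least $2^{-32}$, and these events are independent. So the number of split graphs without an induced $G_0$ is at most
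$$
2^N\max_{0\le s\le N}2^{s(N-s)}\big(1-2^{-32}\big)^{\lfloor s/8\rfloor\lfloor(N-s)/4\rfloor}.
$$
For some $\varepsilon>0$ and all large $N$, this is at most $2^{(1/4-\varepsilon)N^2}$. On the other hand, there are at least $2^{\lfloor N^2/4\rfloor}$ split graphs on $[N]$.
\end{proof}

Our results do not decide the statement of Ficarra and Qureshi for the indices $2\le i\le9$. We also note that $G_0$ contains an induced double star, on $a_1,a_2,z_1,\dots,z_4$. So the following question remains open.

\begin{Question}
Suppose that $I(G)$ has homological linear resolution. Does $I(G)^k$ have homological linear resolution for all $k\gg0$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Cut1} M. Bayer, M. Denker, M. Jeli\'c Milutinovi\'c, R. Rowlands, S. Sundaram, L. Xue, \textit{Topology of cut complexes of graphs}, SIAM J. Discrete Math. \textbf{38} (2024), 1630--1675.

\bibitem{Cut2} M. Bayer, M. Denker, M. Jeli\'c Milutinovi\'c, S. Sundaram, L. Xue, \textit{Topology of cut complexes II}, arXiv:2407.08158.

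\bibitem{BRW} E. A. Bender, L. B. Richmond, N. C. Wormald, \textit{Almost all chordal graphs split}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 214--221.

\bibitem{CDM} T. Chau, K. K. Das, A. Maithani, \textit{Edge ideals with linear quotients and without homological linear quotients}, arXiv:2503.11424.

\bibitem{CF} M. Crupi, A. Ficarra, \textit{Very well--covered graphs by Betti splittings}, J. Algebra \textbf{629} (2023), 76--108.

\bibitem{ER} J. A. Eagon, V. Reiner, \textit{Resolutions of Stanley--Reisner rings and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998), 265--275.

\bibitem{FH} A. Ficarra, J. Herzog, \textit{Dirac's theorem and multigraded syzygies}, Mediterr. J. Math. \textbf{20} (2023), Paper No. 134.

\bibitem{FQ1} A. Ficarra, A. A. Qureshi, \textit{The homological shift algebra of a monomial ideal}, arXiv:2412.21031.

\bibitem{FQ2} A. Ficarra, A. A. Qureshi, \textit{Edge ideals and their asymptotic syzygies}, arXiv:2501.07319.

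\bibitem{FHV} C. A. Francisco, H. T. H\`a, A. Van Tuyl, \textit{Splittings of monomial ideals}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3271--3282.

\bibitem{Fr} R. Fr\"oberg, \textit{On Stanley--Reisner rings}, in: Topics in Algebra, Banach Center Publ. \textbf{26}, Part 2, PWN, Warsaw, 1990, 57--70.

\bibitem{Ga} F. Gavril, \textit{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.

\bibitem{HH} J. Herzog, T. Hibi, \textit{Monomial Ideals}, Graduate Texts in Mathematics \textbf{260}, Springer, 2011.

\bibitem{HHZ1} J. Herzog, T. Hibi, X. Zheng, \textit{Monomial ideals whose powers have a linear resolution}, Math. Scand. \textbf{95} (2004), 23--32.

\bibitem{HHZ2} J. Herzog, T. Hibi, X. Zheng, \textit{Dirac's theorem on chordal graphs and Alexander duality}, European J. Combin. \textbf{25} (2004), 949--960.

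\bibitem{HMRZ} J. Herzog, S. Moradi, M. Rahimbeigi, G. Zhu, \textit{Homological shift ideals}, Collect. Math. \textbf{72} (2021), 157--174.

\bibitem{MS} E. Miller, B. Sturmfels, \textit{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics \textbf{227}, Springer, 2005.

\bibitem{MK} S. Moradi, F. Khosh-Ahang, \textit{On vertex decomposable simplicial complexes and their Alexander duals}, Math. Scand. \textbf{118} (2016), 43--56.

\bibitem{RS} A. Roy, K. Saha, \textit{On the homological shifts of cover ideals of Cohen--Macaulay graphs}, arXiv:2506.01810.

\bibitem{SJ} A. Soleyman Jahan, \textit{Prime filtrations of monomial ideals and polarizations}, J. Algebra \textbf{312} (2007), 1011--1032.

\bibitem{TBR} N. Taghipour, S. Bayati, F. Rahmati, \textit{Homological linear quotients and edge ideals of graphs}, Bull. Aust. Math. Soc. \textbf{110} (2024), 291--302.

\end{thebibliography}

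\end{document}
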